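# Planar travelling waves at prescribed speed for nonlinear Schrödinger and Landau–Lifshitz equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mariş proved that nonlinear Schrödinger equations with a nonzero condition at infinity have travelling waves at every subsonic speed in dimensions at least three. We prove a planar counterpart. It covers every subsonic speed for the cubic–quintic equation and for all defocusing powers. For general nonlinearities that are defocusing at infinity, it covers every subsonic speed outside an explicit null set. The same proof gives moving, precessing solitons of the planar uniaxial Landau–Lifshitz equation, including the Schrödinger map equation, at every speed below the spin-wave threshold.

## 1. Introduction

### 1.1 Nonlinear Schrödinger equations

Travelling waves $\Psi=\psi(x+ct,y)$ of $i\Psi_t+\Delta\Psi+F(|\Psi|^2)\Psi=0$ solve
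$$ic\psi_x+\Delta\psi+F(|\psi|^2)\psi=0\quad\text{in }\mathbb R^2.\tag{1}$$
We assume that $F$ is continuous on $[0,\infty)$, that $\psi\mapsto F(|\psi|^2)\psi$ is $C^1$, and that $F(1)=0>F'(1)$. The sound speed is $c_s=\sqrt{-2F'(1)}$. The problem is to find a finite-energy wave for a given $c\in(0,c_s)$. The best previous results are these.

- Mariş [M] solved the problem for general $F$ in dimensions at least three. His method fails in the plane, and he left that case open.
- Chiron and Mariş [CM] constructed planar waves for general $F$, but their speed is a Lagrange multiplier and cannot be prescribed.
- For the Gross–Pitaevskii nonlinearity $F(s)=1-s$, Bellazzini and Ruiz [BR] obtained almost every speed. They remarked that their method adapts to other $F$.
- Gui, Lai, Qin and Wei [GLQW] recently obtained every subsonic speed for $F(s)=1-s$, using a classification of the stable solutions of the one-dimensional cubic equation.

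Put
$$\Phi(s)=\frac{4s}{(s-1)^2}\int_s^1F(t)\,dt .$$

**Theorem A.** *Let $0<c<c_s$. Suppose that $F(s_*)<-c^2/4$ for some $s_*>1$, and that $c^2$ is not a critical value of $\Phi$ on $(0,s_*]\setminus\{1\}$. Then (1) has a nonconstant bounded $C^2$ solution with $\int|\nabla\psi|^2+(1-|\psi|^2)^2<\infty$.*

**Corollary.** *Such a solution exists in the following cases.*

1. *For every $c\in(0,c_s)$, if $F(s)=(1-s)(s-a)$ with $a<1$ (the cubic–quintic equation).*
2. *For every $c\in(0,c_s)$, if $F(s)=1-s^p$ with $p>0$.*
3. *For every $c\in(0,c_s)$ outside a null set, if $\inf_{s>1}F<-c_s^2/4$. The exceptional set is finite if $F$ is also analytic on $[0,\infty)$.*

*Proof.* In case 1, $\Phi=\frac23s(2s+1-3a)$ has no positive critical value. In case 2, Taylor's formula gives $\Phi(s)=4p\int_0^1(1-t)\,s(1-t+ts)^{p-1}dt$, and the integrand has positive $s$-derivative. Case 3 follows from Sard's theorem, and from the fact that an analytic nonconstant $\Phi$ has finitely many critical points in $[0,s_*]$. ∎

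### 1.2 The Landau–Lifshitz equation

A uniaxial ferromagnet $m:\mathbb R^2\times\mathbb R\to S^2$ obeys
$$m_t+m\times\big(\Delta m+(\kappa m_3+h)e_3\big)=0.$$
The case $\kappa=h=0$ is the energy-critical Schrödinger map equation. A profile $u$ that moves with speed $c$ and precesses about $e_3$ with frequency $h-\omega$ solves
$$\Delta u+|\nabla u|^2u+(\kappa u_3+\omega)(e_3-u_3u)+c\,u\times u_x=0.\tag{2}$$

Moving solutions that tend to $e_3$, called *propagating droplets*, were found numerically by Cooper [C], Piette and Zakrzewski [PZ], and Hoefer and Sommacal [HS]. The rigorous constructions known to me concern $c=0$ [GS], or the family $\kappa=0$, $c=2$, $\omega=1+\varepsilon^2$ at the edge of the spin-wave spectrum, due to X. Wei [W].

For the easy-plane equation with $\omega=0$, Lin and Wei [LW] treated small speeds. Juneman, Li and Wei [JLW] recently treated all subsonic speeds.

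**Theorem B.** *Equation (2) has a smooth nonconstant solution with $\nabla u\in L^2$ and $\int|u_y|^2<8\pi$ in both of the following cases.*

1. *$\kappa,\omega\in\mathbb R$ and $0<c^2<4(\kappa+\omega)$. Here $u-e_3\in L^2$.*
2. *$\kappa<0$, $|\omega|<|\kappa|$ and $0<c^2<|\kappa|(1-\omega^2/\kappa^2)$. Here $u_3+\omega/\kappa\in L^2$.*

In each case the upper bound is the speed at which resonance with linear spin waves begins.

The case $F=1-s$ of Theorem A is due to [GLQW]. The case $\omega=0$ of Theorem B(2) is due to [JLW]. To my knowledge, the other full-range statements are new. We make no claim about the speeds excluded in Theorem A.

### 1.3 Method

The starting point is the refinement of Struwe's monotonicity trick [S1, S2] by Pierotti, Verzini and Yu [PVY, Lemmas 2.2, 4.1, 4.2]. Two-sided bounds on a mountain-pass level bound its derivative on a set of parameters of positive measure. That derivative bounds a norm sharply enough to exclude bubbling.

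We apply this idea to the coefficient $\tau$ of $|u_y|^2$. Rescaling $y$ removes $\tau$, so one good value of $\tau$ suffices and the speed is never varied.

The trick controls only $u_y$. As in [BR, GLQW, JLW], the limits at infinity are then stable one-dimensional solutions. For a general nonlinearity there can be many of these, and we do not classify them. Instead, Lemma 7 shows that they all have the same first integrals as the vacuum.

The threshold $8\pi$ appears for the easy-plane equation in [JLW]. We also use the regularisation of Sacks and Uhlenbeck [SU] and Hofer's argument for the Morse index [H].

## 2. A common setting

Let $N=\mathbb C$ or $N=S^2$. Write $i$ for rotation by a right angle in $T_uN$, so that $i\xi=u\times\xi$ on $S^2$. Let $\sigma(a,b)=\langle ia,b\rangle$ be the area form. Define
$$\rho=\tfrac12|u|^2,\quad g=2\rho\quad\text{on }\mathbb C;\qquad\quad \rho=1-u_3,\quad g=\rho(2-\rho)\quad\text{on }S^2.$$
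If $\theta$ is the angular coordinate, the metric is $d\rho^2/g+g\,d\theta^2$ and $\sigma=d\rho\wedge d\theta$. The Killing field $X=\partial_\theta=i\operatorname{grad}\rho$ satisfies $|X|^2=g$. The Hessian of $\rho$ is $g'/2$ times the metric.

Let $W$ be a $C^1$ function of $\rho$ with $W\circ\rho\in C^2(N)$. Consider
$$\big(\operatorname{div}(w\nabla u)\big)^{\top}-W'(\rho)\operatorname{grad}\rho+c\,iu_x=0,\tag{3}$$
where $\top$ denotes projection onto $T_uN$. The weight is $w=1$ unless stated otherwise. Reflecting $x$, we may assume $c>0$.

Fix $\rho_0$ with $W(\rho_0)=0$, and fix a point $v_0$ in the vacuum set $\mathcal V=\{\rho=\rho_0\}$. Put
$$\eta=\rho-\rho_0,\qquad g_0=g(\rho_0),\qquad G(\rho)=2gW-c^2\eta^2,$$
$$d=\operatorname{dist}(u,\mathcal V),\qquad e=|\nabla u|^2+d^2 .$$
Our hypotheses are:

- **(H1)** Either $g_0>0$, $W'(\rho_0)=0$ and $c^2<g_0W''(\rho_0)$ (*circle case*), or $N=S^2$, $\rho_0=0$ and $c^2<4W'(0)$ (*pole case*).
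- **(H2)** If $N=\mathbb C$, then $W'(\rho_*)>c^2/4$ for some $\rho_*>\rho_0$. If $N=S^2$, we set $\rho_*=2$.
- **(H3)** All zeros of $G$ in $[0,\rho_*]\setminus\{\rho_0\}$ are simple.

**Theorem C.** *Under (H1)–(H3), equation (3) has a nonconstant bounded $C^2$ solution on $\mathbb R^2$ with $\int e<\infty$. If $N=S^2$, it satisfies $\int|u_y|^2<8\pi$.*

*Deduction of Theorem A.* Take $\rho_0=\frac12$ and $W'(\rho)=-F(2\rho)$. Then $g_0W''(\rho_0)=c_s^2$, and $G=\frac14(s-1)^2(\Phi(s)-c^2)$ with $s=2\rho$.

*Deduction of Theorem B.* Take $W'=\kappa(1-\rho)+\omega$. In case 1,
$$G=\rho^2\big[\kappa(2-\rho)^2+2\omega(2-\rho)-c^2\big].$$
The bracket has degree at most two, is positive at $0$ and is negative at $2$. So it has exactly one zero in $[0,2]$, and that zero is simple.

In case 2, $\rho_0=1+\omega/\kappa$ and $G=\eta^2(|\kappa|g-c^2)$. The second factor has simple zeros because $c^2<|\kappa|$. In both cases smoothness follows by elliptic bootstrapping.

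### Identities and coercivity

Pairing (3) with $\operatorname{grad}\rho$ and with $X$ gives
$$\operatorname{div}(w\nabla\rho)=\tfrac12wg'|\nabla u|^2+gW'+c\langle X,u_x\rangle,\tag{4}$$
$$\operatorname{div}\mathbf j=0,\qquad \mathbf j=\big(J,\ w\langle X,u_y\rangle\big),\qquad J=w\langle X,u_x\rangle+c\eta.\tag{5}$$
For $w=1$, pairing with $u_x$ and with $u_y$ gives
$$\partial_xT+\partial_y\langle u_x,u_y\rangle=0,\qquad T=\tfrac12|u_x|^2-\tfrac12|u_y|^2-W,\tag{6}$$
$$\partial_y\big(\tfrac12|u_y|^2-\tfrac12|u_x|^2-W\big)+\partial_x\langle u_x,u_y\rangle+c\,\sigma(u_x,u_y)=0.\tag{7}$$
Near $\mathcal V$, the form $\lambda=\eta\,d\theta$ is a smooth primitive of $\sigma$.

**Lemma 1.** *There are $\varepsilon,\delta>0$ such that $G>0$ for $0<|\eta|\le\varepsilon$, and the following hold wherever $|\eta|\le\varepsilon$. Every map satisfies*
$$\tfrac12|u_x|^2+W+c\lambda(u_x)\ge\delta(|u_x|^2+d^2).\tag{8}$$
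*Every solution of (3) with a weight $w\ge1$ satisfies*
$$\delta e\le\begin{cases}\operatorname{div}(w\nabla\rho)&\text{in the pole case},\\ g_0^{-1}\operatorname{div}(w\eta\nabla\rho)+\mathbf j\cdot\nabla\theta&\text{in the circle case}.\end{cases}\tag{9}$$

*Proof.* By (H1), $W$ is comparable to $d^2$ near $\mathcal V$, and $c^2\eta^2/(2gW)$ has a limit smaller than $1$ as $\eta\to0$. Since $|\lambda|^2=\eta^2/g$, this gives (8) and the positivity of $G$.

By (4), as $\eta\to0$ the right side of (9) equals, in the two cases,
$$(1+o(1))w|\nabla u|^2+(W'(0)+o(1))|X|^2+c\langle X,u_x\rangle,$$
$$(1+o(1))w|\nabla u|^2+(W''(\rho_0)+o(1))\eta^2+(2c+o(1))\eta\theta_x .$$
Both are at least $\delta e$, by (H1) and $g\theta_x^2\le|u_x|^2$. ∎

### One-dimensional solutions

A solution is *unstable in an open set* if the second variation of its action is negative at some tangent field compactly supported in that set. A solution on $\mathbb R^2$ is *stable* if it is not unstable in $\mathbb R^2$. For $w=1$ the second variation is
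$$Q(\xi)=\int|D\xi|^2+c\,\sigma(\xi,D_x\xi)+\langle B\xi,\xi\rangle .$$
Here $D$ is the covariant derivative, and $B$ is a symmetric matrix depending continuously on $(u,\nabla u)$. Instability in a disc therefore persists under $C^1$ perturbation.

**Lemma 2.** *Let $v=v(x)$ solve (3), with $\rho\le\rho_*$, $J=T=0$ and $|\eta(0)|=\varepsilon$. Then $v$ is unstable in $\mathbb R^2$.*

*Proof.* The identity $g|v'|^2=\rho'^2+\langle X,v'\rangle^2$ and $J=T=0$ give $\rho'^2=G(\rho)$. In particular $\rho'(0)\neq0$.

Suppose that $\rho'$ never vanishes. Then $\rho$ has distinct limits at $\pm\infty$, and both are zeros of $G$. Neither is simple, since a simple zero is reached in finite time. This contradicts (H3). Hence $\rho'(x_0)=0$ for some $x_0$.

By the symmetries of (3), the bounded fields $v'$ and $X(v)$ solve the linearised equation. Their determinant is $\sigma(v',X)=\rho'$. So some linear combination $Z\not\equiv0$ vanishes at $x_0$. By ODE uniqueness, $DZ(x_0)\ne0$.

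Let $\chi$ be a cutoff equal to $1$ near $0$, and put $Z_R=\chi(x/R)Z\,1_{x>x_0}$. Fix a compactly supported field $\xi$ with $\xi(x_0)=DZ(x_0)$. For large $R$, integration by parts in the one-dimensional form $Q$ gives
$$Q(Z_R)=R^{-2}\int_{x_0}^\infty\chi'(x/R)^2|Z|^2=O(1/R),\qquad Q(Z_R,\xi)=-|DZ(x_0)|^2 .$$
Thus $Q(Z_R+t\xi)<0$ for small $t>0$ and large $R$. Multiplying by a wide cutoff in $y$ gives a negative direction on $\mathbb R^2$. ∎

## 3. The monotonicity trick with a derivative bound

**Lemma 3.** *Let $\mathcal M$ be a closed smooth submanifold of a Banach space, and let $\mathcal D:\mathcal M\to[0,\infty)$ be uniformly continuous on bounded sets. Let $0<\tau_0<1$. For $\tau\in[\tau_0,1]$, let $I_\tau\in C^2(\mathcal M)$ have bounded sublevel sets and satisfy the Palais–Smale condition. Assume that*
$$I_{\tau'}\ge I_\tau+(\tau'-\tau)\mathcal D\qquad\text{for }\tau'\ge\tau.$$
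*Let $I_1(u^0),I_1(u^1)\le0$, and let $\gamma(\tau)$ be the infimum of $\max I_\tau$ over paths from $u^0$ to $u^1$. Suppose that $\gamma(\tau_0)>0$ and $\gamma(1)\le b$.*

*Then, for some $\tau$, there is a critical point $u$ of $I_\tau$ at level $\gamma(\tau)$, of Morse index at most one, with*
$$2\sqrt\tau\,\mathcal D(u)\le\beta:=\frac{b}{1-\sqrt{\tau_0}}.$$

*Proof.* **The derivative.** The function $\gamma$ is nondecreasing, so
$$\int_{\tau_0}^1\gamma'\le\gamma(1)-\gamma(\tau_0)<b=\int_{\tau_0}^1\frac{\beta\,d\tau}{2\sqrt\tau}.$$
Fix $\tau\in(\tau_0,1)$ at which $\gamma'(\tau)$ exists and is smaller than $\beta/(2\sqrt\tau)$. Write $I=I_\tau$ and $\Lambda=\{I<\gamma(\tau)\}$. The set
$$K=\{u:\ dI(u)=0,\ I(u)=\gamma(\tau),\ \mathcal D(u)\le\gamma'(\tau)\}$$
is compact. We must find a point of index at most one in it.

**Localisation.** Take $h_n\downarrow0$ and paths $\pi_n$ on which $I_{\tau+h_n}\le\gamma(\tau+h_n)+h_n^2$. Then $\max_{\pi_n}I\to\gamma(\tau)$. At the points of $\pi_n$ outside $\Lambda$,
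$$\mathcal D\le\frac{\gamma(\tau+h_n)-\gamma(\tau)}{h_n}+h_n=\gamma'(\tau)+o(1).$$

Choose $t_n\downarrow0$ with $t_n^2/2>\max_{\pi_n}I-\gamma(\tau)$. A partition of unity gives a locally Lipschitz vector field $Y_n$ with $\|Y_n\|\le1$ and $dI(Y_n)\le0$, such that $dI(Y_n)\le-t_n/2$ wherever $\|dI\|\ge t_n$. Flow $\pi_n$ along $Y_n$ for time $t_n$.

A trajectory that ends outside $\Lambda$ starts outside $\Lambda$, has length at most $t_n$, and meets $\{\|dI\|<t_n\}$. By the Palais–Smale condition, any sequence of such endpoints with $n\to\infty$ has a subsequence converging to a point of $K$. Hence, for every open $O\supset K$, the deformed path lies in $\Lambda\cup O$ for large $n$. Its ends lie in the components of $\Lambda$ containing $u^0$ and $u^1$. These components are distinct by the definition of $\gamma$.

**The index.** Suppose that at every $u\in K$ the Hessian is negative definite on some plane $V$. This includes the case $K=\emptyset$.

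Take a chart $V\oplus V'$ centred at $u$. Choose $r>0$, and then $r'>0$, so that for every $|a'|\le r'$ the function $a\mapsto I(a+a')$ is concave on $|a|\le r$ and smaller than $\gamma(\tau)$ on $|a|=r$. The rim $\{|a|=r,\ |a'|\le r'\}$ is connected. Put $U_u=\{|a|<r,\ |a'|<r'\}$. By concavity, each point of $\Lambda\cap U_u$ is joined to the rim by a segment in $\Lambda$. So $\Lambda\cap U_u$ lies in a single component $\Lambda(u)$ of $\Lambda$.

Since $K\subset\overline\Lambda$, the map $u\mapsto\Lambda(u)$ is locally constant on $K$. Let $\Lambda_0$ be the component containing $u^0$. Split $K$ into the compact sets $K_0=\{u:\Lambda(u)=\Lambda_0\}$ and $K_1=K\setminus K_0$. Choose disjoint open sets $O_j$ with $K_j\subset O_j\subset\bigcup_{u\in K_j}U_u$.

The open sets $\Lambda_0\cup O_0$ and $(\Lambda\setminus\Lambda_0)\cup O_1$ are disjoint. They cover a deformed path and separate its ends, which is impossible. ∎

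## 4. Solutions on cylinders

Let $\Omega=\Omega_{L,H}=(\mathbb R/L\mathbb Z)\times(0,H)$ with $L,H\ge1$. We consider maps equal to $v_0$ on the top $\{y=H\}$, with no condition on $\{y=0\}$. Define
$$P(u)=\int_\Omega y\,\sigma(u_x,u_y).$$
Integration by parts gives $dP(u)\xi=\int\sigma(\xi,u_x)$. It also gives $P(u)=\int\lambda'(u_x)$ whenever $\lambda'$ is a primitive of $\sigma$ near the image of $u$. Set
$$I_{\alpha,\tau}(u)=\int_\Omega\Big(\tfrac12\big[(1+|u_x|^2+\tau|u_y|^2)^\alpha-1\big]+W\Big)+cP(u),\qquad I=I_{1,1}.$$
Critical points of $I_{\alpha,1}$ solve (3) with $w=\alpha(1+|\nabla u|^2)^{\alpha-1}$. We always extend them evenly in $y$, which gives solutions on the doubled cylinder.

A critical point of index at most one has the following property.

**(M)** It is not unstable in each of two disjoint discs contained in $\Omega$.

A *limit at infinity* of a map $v$ on $\mathbb R^2$ is a $C^1_{\rm loc}$ limit of translates $v(\cdot+z_j)$ with $|z_j|\to\infty$. If $v_y\in L^2$, every such limit is independent of $y$.

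**Lemma 4.** *Let $u_n$ be critical points of $I_{\alpha_n,1}$ satisfying (M). Suppose that $u_n(z_n+r_n\,\cdot)\to v$ in $C^1_{\rm loc}(\mathbb R^2)$, with $v_y\in L^2$. Suppose that the rescaled periods and the rescaled distances from $z_n$ to the top tend to infinity. Assume either*

*(a) $r_n=\alpha_n=1$, or*

*(b) $r_n\to0$, $\alpha_n\to1$ and $v$ is a harmonic map.*

*Then every limit at infinity of $v$ is stable. In case (b), stability refers to the Dirichlet integral.*

*Proof.* Suppose that a limit $v^\infty$ is unstable in a disc of radius $r$. It is then also unstable in the translate of that disc by $(0,3r)$. Hence $v$ is unstable in six disjoint discs forming three such pairs.

For large $n$, the same is true of $u_n$ in the corresponding discs. This is clear in case (a). In case (b), $v^\infty$ is a nonconstant geodesic, so we may assume $\nabla v\neq0$ on the closed discs. After multiplication by $r_n^{2\alpha_n-2}$, the rescaled action has principal part $\frac12\int(r_n^2+|\nabla\cdot|^2)^{\alpha_n}$. The other terms of its second variation are $O(r_n)$. So the second variations converge on these discs.

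One disc of each pair misses the line $y=0$. Two of these three discs lie on the same side of the line. By evenness, this contradicts (M). ∎

**Proposition 5.** *There are constants $\beta$ and $C$, with $\beta<4\pi$ if $N=S^2$, such that the following holds. For every large $n$ there are $H\ge n$ and a critical point $u$ of $I$ on $\Omega_{n,H}$ that satisfies (M) and*
$$\int_\Omega|u_y|^2\le\beta,\qquad I(u)\ge0,\qquad\max|\eta|\ge\varepsilon,\qquad\rho\le\rho_* .$$
*The $W^{2,4}$ norm of $u$ on the intersection of $\Omega$ with any unit disc is at most $C$.*

*Proof.* If $N=\mathbb C$, we take $\alpha=1$ and work in $H^1$. We first modify $W$ on $[\rho_*,\infty)$ so that $W'>c^2/4$ there and $W'$ is eventually constant. If $N=S^2$, we take $\alpha>1$ close to $1$ and work on the manifold of $W^{1,2\alpha}$ maps.

**Step 1: a test path.** We use paths $u_t(x,y)=U(x,y-t)$, restricted to $y>0$, with $t\ge-1$ and $u_{-1}=v_0$.

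Suppose $N=\mathbb C$. Let $\phi$ decrease linearly from $0$ to $-2\pi$ on $[0,\ell]$ and be constant on either side. Let $\chi(y)$ be a cutoff equal to $1$ for $y\le0$ and to $0$ for $y\ge1$. Take $U=v_0(1-\chi+\chi e^{i\phi(x)})$. Using the global primitive $\rho\,d\theta$, we find for $t\ge0$
$$I(u_t)=I(u_0)+t\,(2\pi^2g_0/\ell-2\pi c\rho_0).$$
For large $\ell$ this tends to $-\infty$ as $t\to\infty$.

Suppose $N=S^2$. Let $\zeta$ be a stereographic coordinate vanishing at $v_0$, and write $z=x+iy$. For small $\mu>0$ define the Lipschitz map $U$ by
$$\zeta=\mu(1/z-\bar z)\quad\text{for }|z|\le1,\qquad\zeta=0\quad\text{for }|z|\ge1.$$
The area density $q=4(|\zeta_z|^2-|\zeta_{\bar z}|^2)/(1+|\zeta|^2)^2$ is radial and nonnegative, with integral $4\pi$. Choose the orientation of $\zeta$ so that $\sigma(U_x,U_y)=-q$. Since $|\zeta_{\bar z}|\le\mu$ and $|W(U)|\le C\min(1,|\zeta|^2)$,
$$\tfrac12\int|\nabla U|^2\le4\pi+8\pi\mu^2,\qquad\int|W(U)|=O(\mu^2|\log\mu|).$$
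The integral of $q$ over $\{|z|\ge\mu\}$ tends to $2\pi$ as $\mu\to0$. Hence $\int_{y>0}yq=\pi^{-1}\int|z|q\ge\mu$ for small $\mu$.

For $t\le0$, at most half of the Dirichlet integral lies in $y>0$, so $I(u_t)\le2\pi+o(1)$. For $t\ge0$,
$$I(u_t)\le4\pi+O(\mu^2|\log\mu|)-c\mu-2\pi ct .$$
Fix $\mu$ so small that $\sup_tI(u_t)<4\pi$.

In both cases, stop the path at a point where $I<0$. The path then fits in $\Omega_{n,n}$ for all large $n$. Fix $b$ larger than the maximum of $I$ on it, with $b<4\pi$ if $N=S^2$. For $\alpha$ close to $1$, independently of $n$, we have $I_{\alpha,1}\le b$ on the path and $I_{\alpha,1}<0$ at its end. Fix $\tau_0\in(0,1)$, so small in the case $N=S^2$ that $\beta=b/(1-\sqrt{\tau_0})<4\pi$.

**Step 2: min-max.** We apply Lemma 3 to the $C^2$ functionals $I_{\alpha,\tau}$ on $\Omega_{n,n}$, with $\mathcal D=\frac12\int|u_y|^2$. The monotonicity hypothesis holds because $\alpha\ge1$.

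For $N=\mathbb C$ we have $P=\frac12\int\langle iu,u_x\rangle$, and the modification of $W$ makes the functional coercive. Its derivative is an isomorphism plus a compact map, so the Palais–Smale condition holds. The Hessian at $v_0$ is coercive by (H1) and the Poincaré inequality. Hence $\gamma(\tau_0)>0$.

For $N=S^2$, coercivity follows from $|P|\le n\int|\nabla u|^2$ and $\alpha>1$. A Palais–Smale sequence $u_k$ has a subsequence converging weakly and uniformly to some $u$. Test with the tangential projection of $u_k-u$. The lower-order terms tend to zero, and uniform convexity of the principal part gives strong convergence.

Maps near $v_0$ in $W^{1,2\alpha}$ are uniformly near $v_0$. So (8) and the inequality $(1+t)^\alpha-1-t\ge c_\alpha t^\alpha$ give $I_{\alpha,\tau_0}\ge c'\|\nabla u\|_{2\alpha}^{2\alpha}$ near $v_0$, with $c'>0$. Again $\gamma(\tau_0)>0$.

Let $\tau$ and $u$ be given by Lemma 3, and replace $u$ by $u(x,\sqrt\tau\,y)$. This change of variable turns $I_{\alpha,\tau}$ into $\sqrt\tau\,I_{\alpha,1}$ on $\Omega_{n,H}$, where $H=n/\sqrt\tau$. We obtain a critical point of $I_{\alpha,1}$ with positive action, with property (M), and with
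$$\int_\Omega|u_y|^2\le\beta.\tag{10}$$

**Step 3: regularity and nontriviality.** For $N=\mathbb C$, (4) gives $\Delta\rho\ge2\rho(W'-c^2/4)$. The maximum principle on the doubled cylinder yields $\rho<\rho_*$. Thus $u$ solves the original equation, and linear elliptic estimates give the uniform $W^{2,4}$ bound.

For $N=S^2$, extend $u$ across the top by $u(x,H+t)=Su(x,H-t)$, where $S$ is the rotation by $\pi$ about $v_0$. Since $S$ is an isometry that acts as $-1$ on $T_{v_0}S^2$, the extension is a weak solution of
$$\operatorname{div}(w\nabla u)+w|\nabla u|^2u=f,\qquad|f|\le C(1+|\nabla u|).$$
Such $W^{1,2\alpha}$ solutions lie in $W^{2,2}_{\rm loc}$, by the difference-quotient estimate used in [SU, Proposition 2.3]. The additional term $f\in L^2$ is absorbed by Cauchy's inequality, because $w\ge1$. We may therefore write
$$\Delta u+2(\alpha-1)\sum_{j,k}\frac{\langle u_{jk},u_k\rangle u_j}{1+|\nabla u|^2}=-|\nabla u|^2u+\frac fw.\tag{11}$$
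For $\alpha$ near $1$, the left side is a small perturbation of $\Delta u$. Calderón–Zygmund theory gives $u\in W^{2,4}_{\rm loc}$, with local bounds depending only on $\|\nabla u\|_\infty$.

For either target, suppose that $|\eta|\le\varepsilon$ everywhere. In the circle case $\theta$ is then single-valued, and we normalise it to vanish on the top. Integrating (9) over $\Omega$ and using (5) gives $u\equiv v_0$. This contradicts the positivity of the action. Hence $\max|\eta|\ge\varepsilon$. The proof is now complete for $N=\mathbb C$.

**Step 4: no bubbling.** Let $N=S^2$. We claim that $\|\nabla u\|_\infty\le C$, uniformly in the cylinder, for all $\alpha$ close enough to $1$.

Otherwise there are solutions $u_k$ with $\alpha_k\to1$, and points $z_k$ in the closures of their cylinders, such that
$$r_k^{-1}:=|\nabla u_k(z_k)|=\max|\nabla u_k|\to\infty.$$
By (11), a subsequence of $u_k(z_k+r_k\,\cdot)$ converges in $C^1_{\rm loc}$ to a harmonic map $v:\mathbb R^2\to S^2$ with $|\nabla v|\le|\nabla v(0)|=1$. At most one of the lines $y=0$ and $y=H$ survives in the limit. By (10), $\int|v_y|^2\le\beta$ if neither survives, and $\int|v_y|^2\le2\beta$ otherwise.

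The Hopf differential $|v_x|^2-|v_y|^2-2i\langle v_x,v_y\rangle$ is bounded and holomorphic, hence constant. Take a limit of horizontal translates of $v$ at infinity. It is a geodesic parametrised by $x$. If the top line survives, this geodesic is constant by the boundary condition. Otherwise it is constant by Lemma 4(b), because nonconstant complete geodesics of $S^2$ are unstable. So the Hopf differential vanishes.

Thus $v$ is conformal and has finite energy. It is a nonconstant rational function of $z$ or of $\bar z$, and
$$\int|v_y|^2=\tfrac12\int|\nabla v|^2\ge4\pi>\beta .$$
One of the two lines must therefore survive. On that line $v_x=0$ or $v_y=0$, so $\nabla v=0$ there by conformality. A nonconstant rational map has only finitely many critical points. This contradiction proves the claim.

Finally, fix $n$ and let $\alpha\to1$. Along a subsequence, the heights $H\in[n,n/\sqrt{\tau_0}]$ converge and the extended solutions converge in $C^1$. All the stated properties pass to the limit. ∎

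## 5. An entire solution

**Proposition 6.** *There is a solution $u$ of (3) on $\mathbb R^2$, with $\rho\le\rho_*$ and bounded first and second derivatives, such that*

1. *$\int_{\mathbb R^2}|u_y|^2\le2\beta$;*
2. *$\int_{y>0}e<\infty$ and $|\eta(0,0)|=\varepsilon$;*
3. *every limit at infinity of $u$ is stable.*

*Proof.* Let $u_n$ and $H_n$ be given by Proposition 5. For $u=u_n$ and $H=H_n$, define the action of a horizontal slice by
$$a(y)=\int\big(\tfrac12|u_x|^2+W\big)(x,y)\,dx+c\int_y^H\!\!\int\sigma(u_x,u_y)\,dx\,dy' .$$
By (7),
$$\tfrac12\int|u_y(x,y)|^2dx-a(y)=k_n:=\tfrac12\int|u_y(x,H)|^2dx\ge0.\tag{12}$$
Integrating over $(0,H)$ gives $Hk_n=\int_\Omega|u_y|^2-I(u)\le\beta$. Hence $k_n\to0$.

Let $z_n=(x_n,y_n)$, with $y_n\ge0$, be a highest point at which $|\eta|=\varepsilon$. For $y\ge y_n$, Stokes' theorem shows that the last term of $a(y)$ equals $c\int\lambda(u_x)\,dx$. So (8) and (12) give
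$$\delta\int_{y_n<y<H}(|u_x|^2+d^2)\le\beta/2.\tag{13}$$

We claim that $H_n-y_n\to\infty$. Otherwise a subsequence of $u_n(z_n+\cdot)$ converges to a solution $v$ on a half-plane, locally in $C^1$ up to the boundary. On the boundary $v=v_0$, and $v_y=0$ because $k_n\to0$. Extend $v$ by $v_0$. The extension lies in $W^{2,4}_{\rm loc}$ and satisfies $|\Delta v|\le C(|v-v_0|+|\nabla v|)$. By unique continuation [A], a solution of this inequality that equals $v_0$ on an open set equals $v_0$ everywhere. This contradicts $|\eta|=\varepsilon$ at the origin.

A subsequence of $u_n(z_n+\cdot)$ therefore converges in $C^1_{\rm loc}(\mathbb R^2)$ to an entire solution. Schauder estimates bound its second derivatives. Properties 1 and 2 follow from (10), (13) and Fatou's lemma. Property 3 is Lemma 4(a). ∎

## 6. The solution has finite energy

Let $u$ be the solution of Proposition 6. The derivative $u_y$ solves a linear system with principal part $\Delta$ and bounded coefficients. Summing Caccioppoli's inequality over unit squares gives $\nabla u_y\in L^2(\mathbb R^2)$. Also, $e$ is uniformly continuous and integrable on $\{y>0\}$, so $e\to0$ as $y\to+\infty$.

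The next lemma carries information from the upper half-plane to all directions. Its estimate is related to the anisotropic Sobolev inequalities used for the Kadomtsev–Petviashvili equation [dBS].

**Lemma 7.** *Every limit at infinity of $u$ satisfies $J=T=0$.*

*Proof.* Let $A$ be $J$ or $T$. By (5) and (6), $A_x+Z_y=0$ for a function $Z$ with $|Z|\le C|u_y|$. Moreover $|A_y|\le C(|u_y|+|\nabla u_y|)$. Hence $Z,A_y\in L^2(\mathbb R^2)$.

Fix $\varphi\in C_c^\infty(1,2)$ with $\int\varphi=1$, and put
$$A^\ell(x,y)=\int A(x,y+\ell t)\varphi(t)\,dt.$$
Then $\partial_xA^\ell=\ell^{-1}\int Z(x,y+\ell t)\varphi'(t)\,dt$. For each fixed $y$, the Cauchy–Schwarz inequality gives
$$\|\partial_xA^\ell\|_{L^2(dx)}\le C\ell^{-3/2}\|Z\|_2,\qquad\|A^\ell-A^{2\ell}\|_{L^2(dx)}\le C\ell^{1/2}\|A_y\|_2 .$$
The inequality $\|f\|_\infty^2\le2\|f\|_2\|f'\|_2$ on $\mathbb R$ now yields $\sup|A^\ell-A^{2\ell}|\le C\ell^{-1/2}$.

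Since $A\to0$ as $y\to+\infty$, we have $A^\ell\to0$ pointwise as $\ell\to\infty$. Summing over the scales $2^k\ell$ therefore gives
$$\sup_{\mathbb R^2}|A^\ell|\le C\ell^{-1/2}.$$
This bound passes to any limit at infinity. Such a limit is independent of $y$, so for it $A^\ell=A$ for every $\ell$. Letting $\ell\to\infty$ gives $A=0$. ∎

*Proof of Theorem C.* The set $\{|\eta|=\varepsilon\}$ is bounded. Otherwise some limit at infinity would have $|\eta(0)|=\varepsilon$. Lemmas 7 and 2 would make that limit unstable, contrary to Proposition 6.

The exterior of a disc is connected, and $\eta\to0$ as $y\to+\infty$. Hence $|\eta|<\varepsilon$ outside some disc $B_{R_0}$, and (9) holds there with $w=1$.

Let $\Sigma_R=(-R,R)^2$ and $E(R)=\int_{\Sigma_R}e$. Then $E(R)\le CR^2$. Fix a cutoff $\chi_0$ that vanishes near $\overline{B_{R_0}}$ and equals $1$ outside $B_{2R_0}$. Fix a cutoff $\chi_1\in C_c^\infty(-2,2)$ that equals $1$ on $[-1,1]$. For large $R$ put
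$$\chi=\chi_0\,\chi_1(x/R)\,\chi_1(y/R).$$
Then $\int|\Delta\chi|\le C$. Here and below, constants do not depend on $R$.

**Pole case.** By (9), $\delta\int\chi e\le\int\rho\,\Delta\chi\le C$. So the energy is finite.

**Circle case.** Since $\operatorname{div}(\eta\nabla\rho)=\frac12\Delta(\eta^2)$, inequality (9) gives
$$\delta E(R)\le C+\int\chi\,\mathbf j\cdot\nabla\theta.\tag{14}$$
Let $\nu$ be the winding number of $\theta$ on large circles. Let $\vartheta:\mathbb R^2\setminus\{0\}\to\mathbb R/2\pi\mathbb Z$ be smooth, constant along rays, of winding number one, and constant on $\{y\le0\}$. Then $\tilde\theta=\theta-\nu\vartheta$ has a real-valued lift outside $B_{R_0}$.

Outside $B_{R_0}$ we have $|\mathbf j|+|\nabla\theta|\le C\sqrt e$. The field $\nabla\vartheta$ is $O(1/|z|)$ and is supported in the upper half-plane, where $e$ is integrable. Therefore
$$\Big|\nu\int\chi\,\mathbf j\cdot\nabla\vartheta\Big|\le C|\nu|\sqrt{\log R}.\tag{15}$$

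Let $\mathcal A=\Sigma_{2R}\setminus\overline{\Sigma_R}$, and let $\theta_R$ be the mean of $\tilde\theta$ over $\mathcal A^+=\mathcal A\cap\{y>0\}$. By (5),
$$\int\chi\,\mathbf j\cdot\nabla\tilde\theta=-\int(\tilde\theta-\theta_R)\,\mathbf j\cdot\nabla\chi .$$
We estimate three contributions to the right side.

*The inner cutoff.* The field $\mathbf j$ is divergence-free on all of $\mathbb R^2$, so $\int\mathbf j\cdot\nabla\chi_0=0$. The constant $\theta_R$ drops out, and this contribution does not depend on $R$.

*The term with $\chi_y$ on $\mathcal A$.* Poincaré's inequality gives
$$\|\tilde\theta-\theta_R\|_{L^2(\mathcal A)}\le CR\big(1+\sqrt{E(2R)}\big).$$
The second component of $\mathbf j$ lies in $L^2(\mathbb R^2)$. So this contribution is at most $C(1+\sqrt{E(2R)})$.

*The term with $\chi_x$ on $\mathcal A$.* It is supported in the side strips $\mathcal S=\{R<|x|<2R,\ |y|<2R\}$. The norm $\|\nabla\tilde\theta\|_{L^2(\mathcal A^+)}$ is bounded, so $\|\tilde\theta-\theta_R\|_{L^2(\mathcal A^+)}\le CR$. The norm $\|\tilde\theta_y\|_{L^2(\mathcal S)}$ is also bounded. Integrating along vertical segments gives $\|\tilde\theta-\theta_R\|_{L^2(\mathcal S)}\le CR$. So this contribution is at most $C\|J\|_{L^2(\mathcal S)}\le C\sqrt{E(2R)}$.

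Combining these bounds with (14), (15) and Young's inequality gives
$$E(R)\le C\big(1+|\nu|\sqrt{\log R}\big)+\tfrac18E(2R).$$
Since $8^{-k}E(2^kR)\to0$, iteration yields
$$E(R)\le C\big(1+|\nu|\sqrt{\log R}\big).$$
On the other hand, integrating $|\nabla\theta|^2$ over circles gives $E(R)\ge C^{-1}\nu^2\log(R/R_0)$. Hence $\nu=0$, and $E(R)$ is bounded.

In both cases $\int e<\infty$. A constant map of finite energy lies in $\mathcal V$, while $|\eta(0,0)|=\varepsilon$. So $u$ is nonconstant. For $N=S^2$ we also have $\int|u_y|^2\le2\beta<8\pi$. ∎
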